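# A short proof of the Jacod–Reiss lower bound for volatility estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacod and Reiss proved that the volatility of a Lévy process with jump activity at most $r<2$ cannot be estimated from $n$ equidistant observations at a uniform rate faster than $\min(\sqrt n,(n\log n)^{(2-r)/2})$. We give a short, self-contained proof. Its only substantial ingredient is that the Fourier transform of the Fejér kernel is a tent function, and we use this twice.

## 1. The theorem

Fix $r\in[0,2)$ and $A>0$. Let $\mathcal S^r_A$ be the class of Itô semimartingales whose drift $b_t$, squared volatility $c_t$ and Lévy measure $F_t$ satisfy
$$|b_t|+c_t+\int(|x|^r\wedge1)\,F_t(dx)\le A\qquad\text{for all }t.$$
The truncation function is $x1_{\{|x|\le1\}}$. Let $\mathcal S^{r,L}_A$ be the subclass of Lévy processes.

We observe $X_0,X_{1/n},\dots,X_1$ and estimate $C(X)=\int_0^1c_t\,dt$. For a Lévy process with triplet $(b,c,F)$, this is $c$. A sequence $w_n$ is a *uniform rate* on a class if there are estimators $\widehat C_n$ for which $w_n(\widehat C_n-C(X))$ is tight, uniformly in $n$ and in $X$ in the class. Put
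$$\rho_n=\begin{cases}\sqrt n,& r\le1,\\ (n\log n)^{(2-r)/2},& r>1.\end{cases}$$

**Theorem** (Jacod and Reiss [1, Theorem 3.1]). *For every $r\in[0,2)$ and $A>0$, any uniform rate on $\mathcal S^{r,L}_A$, and hence any uniform rate on $\mathcal S^r_A$, satisfies $w_n=O(\rho_n)$.*

This is sharp on $\mathcal S^{r,L}_A$ [1, Theorem 3.3]. The case $r\le1$ is the classical parametric bound, so the difficulty lies in $1<r<2$.

### Earlier proofs

Jacod and Reiss construct two Lévy processes with different volatilities whose characteristic functions agree on $[-T,T]$, where $T\asymp\sqrt{n\log n}$. Their Lévy measures come from the inverse Fourier transform of a smoothed plateau, for which they need $L^2$, $L^1$ and pointwise estimates. They then estimate the difference of the characteristic functions, and its derivative, outside $[-T,T]$. Cauchy–Schwarz and Plancherel turn these estimates into a total variation bound.

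The simplest earlier proof I know is that of Mariucci and Reiß [2, §5.2]. They streamline the total variation step with a convolution inequality developed in their Section 4. It bounds total variation by a power of the Toscani–Fourier distance $\sup_{u\ne0}|\varphi_1(u)-\varphi_2(u)|/|u|$ between the characteristic functions. One still has to produce suitable Lévy measures, estimate this distance, and control an $n$-dependent constant in the inequality.

Papagiannouli [3] proves a bivariate analogue. Liu [4] builds on the construction and total variation bound of [1] to treat other functionals. For $r>1$, Liu also obtains the stronger bound $w_n=O(n^{(2-r)/2})$ on the larger class $\mathcal S^r_A$. That argument uses processes that are not Lévy, so it does not give the theorem above.

### What is new

We keep the strategy of [1], which is to compare two processes whose characteristic functions agree on an interval. We replace both of its technical steps by exact identities.

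1. **The total variation step (Lemma 1).** The Gaussian factor common to the two laws can be replaced by a positive measure of very small mass *without changing their difference*. That mass is the required bound. The argument uses no moments, no Plancherel theorem, no auxiliary metric, and no information about the jump exponents outside $[-T,T]$.
2. **The construction (Lemma 2).** The two Lévy densities are the same multiple of $(1-\cos Tx)/x^4$ and $(1-\cos2Tx)/x^4$. They are visibly nonnegative, and their $r$th moments follow by scaling.

The tools are classical. Writing a convex function as a mixture of tents is the usual proof of Pólya's criterion [5]. Altering a Fourier multiplier inside a spectral gap is the device familiar from Bohr's inequality and Beurling's minimal extrapolation. The difference of two Fejér kernels is the de la Vallée Poussin kernel. Bounds like Lemma 1 can also be derived from band-limited approximation of the Gaussian [6]. The contribution here is the resulting proof, which uses no result from [1]–[6].

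## 2. Two lemmas

Write $\widehat\mu(u)=\int e^{iux}\mu(dx)$, and let $d(P,Q)=\sup_B|P(B)-Q(B)|$ be the total variation distance. For $v>0$, the Fejér kernel and its Fourier transform are
$$k_v(x)=\frac{1-\cos vx}{\pi x^2}\ge0,\qquad \widehat{k_v}(u)=(v-|u|)_+ .\tag{1}$$
This follows by Fourier inversion from $\frac1\pi\int_0^v(v-u)\cos(ux)\,du=k_v(x)$.

**Lemma 1.** *Let $s,T>0$ with $sT^2\ge1$, and let $\gamma=N(0,s)$. If $\mu_1,\mu_2$ are probability measures on $\mathbb R$ with $\widehat\mu_1=\widehat\mu_2$ on $[-T,T]$, then*
$$d(\mu_1*\gamma,\ \mu_2*\gamma)\le\varepsilon:=(1+sT^2)\,e^{-sT^2/2}.$$

*Proof.* Let $g(u)=\widehat\gamma(u)=e^{-su^2/2}$. For $v\ge T$ we have $g''(v)=s(sv^2-1)g(v)\ge0$, so
$$q(x)=\int_T^\infty k_v(x)\,g''(v)\,dv$$
is nonnegative. By (1) and Fubini's theorem, $q$ is integrable and
$$\widehat q(u)=\int_T^\infty(v-|u|)_+\,g''(v)\,dv.$$
Integration by parts gives
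$$\widehat q(u)=g(u)\quad\text{for }|u|\ge T,\qquad\quad \widehat q(0)=g(T)-Tg'(T)=\varepsilon .$$
In particular, $q/\varepsilon$ is the density of a probability measure $\kappa$.

At every $u$, either $\widehat\mu_1(u)=\widehat\mu_2(u)$ or $g(u)=\widehat q(u)$. Hence $(\widehat\mu_1-\widehat\mu_2)\,g=(\widehat\mu_1-\widehat\mu_2)\,\widehat q$. By uniqueness of Fourier transforms,
$$\mu_1*\gamma-\mu_2*\gamma=\varepsilon\,(\mu_1*\kappa-\mu_2*\kappa).$$
The lemma follows, since any two probability measures are at distance at most $1$. ∎

Geometrically, $\widehat q$ is the bell curve $g$ with its central part replaced by the tangent lines at $\pm T$. These lines meet at height $\varepsilon$.

**Lemma 2.** *Let $1<r<2$ and $a,T>0$. For $j=1,2$, put*
$$G_j(dx)=\frac aT\,\frac{1-\cos(jTx)}{\pi x^4}\,dx,\qquad \psi_j(u)=\int(1-\cos ux)\,G_j(dx).$$
*Then $G_1,G_2$ are symmetric Lévy measures, and there is a finite $M$, depending only on $r$, such that*
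$$\int|x|^r\,G_j(dx)\le M\,a\,T^{2-r}.\tag{2}$$
*Moreover,*
$$\psi_2(u)=\psi_1(u)+\frac{au^2}{2}\qquad\text{for }|u|\le T.\tag{3}$$

*Proof.* The measure $x^2G_j(dx)=(a/T)\,k_{jT}(x)\,dx$ is finite. So $G_j$ is a Lévy measure, and $\psi_j$ can be differentiated twice under the integral sign. By (1),
$$\psi_j''(u)=\frac aT\,(jT-|u|)_+ .$$
Thus $\psi_2''-\psi_1''=a$ on $[-T,T]$. Since $\psi_j(0)=\psi_j'(0)=0$, this gives (3).

The substitution $y=jTx$ gives
$$\int|x|^r\,G_j(dx)=a\,T^{2-r}\,j^{3-r}\int\frac{1-\cos y}{\pi|y|^{4-r}}\,dy .$$
The last integrand is $O(|y|^{r-2})$ at zero and $O(|y|^{r-4})$ at infinity. It is integrable because $1<r<2$, which proves (2). ∎

## 3. Proof of the theorem

**Reduction to two processes.** It suffices to find, for all large $n$, two processes in $\mathcal S^{r,L}_A$ such that

- their values $c_1,c_2$ of $C(X)$ differ by $a\asymp1/\rho_n$, and
- the laws $P_1,P_2$ of their $n$ observed increments satisfy $d(P_1,P_2)\le1/2$.

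This is Le Cam's two-point argument. For any estimator, the events $E_j=\{|\widehat C_n-c_j|<a/2\}$ are disjoint, so $P_1(E_1)+P_2(E_2)\le3/2$. Under one of the two processes, the error is therefore at least $a/2$ with probability at least $1/4$. If $\widehat C_n$ has uniform rate $w_n$, there is a $K$ with $\mathbb P(w_n|\widehat C_n-C(X)|\ge K)<1/4$ for all $n$ and all $X$ in the class. Hence $w_na/2<K$, so $w_n=O(\rho_n)$.

**The case $r\le1$.** Put $h=n^{-1/2}$ and take Brownian motions with $c_1=(1+h)A/2$ and $c_2=A/2$. Both lie in $\mathcal S^{r,L}_A$, and $a=A/(2\sqrt n)$. The Kullback–Leibler divergence is
$$\mathrm{KL}(P_1\|P_2)=\frac n2\bigl(h-\log(1+h)\bigr)\le\frac{nh^2}{4}=\frac14.$$
Pinsker's inequality $d\le\sqrt{\mathrm{KL}/2}$ gives $d(P_1,P_2)<1/2$.

**The case $1<r<2$.** Apply Lemma 2 with
$$T=\sqrt{\frac{8n\log n}{A}},\qquad a=\frac{A}{2(1+M)}\,T^{r-2}\asymp\frac1{\rho_n},$$
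where $n\ge2$ is large enough that $T\ge1$. Take the Lévy processes with triplets
$$(0,\ A/2+a,\ G_1)\qquad\text{and}\qquad(0,\ A/2,\ G_2).$$
Both lie in $\mathcal S^{r,L}_A$ by (2), because
$$\frac A2+a+MaT^{2-r}\le\frac A2+(1+M)\,aT^{2-r}=A .$$

By the Lévy–Khintchine formula, their increments over time $1/n$ have laws $\mu_1*\gamma$ and $\mu_2*\gamma$. Here $\gamma=N(0,s)$ with $s=A/(2n)$, and $\mu_1,\mu_2$ are the infinitely divisible laws with
$$\widehat\mu_1(u)=e^{-(\psi_1(u)+au^2/2)/n},\qquad\widehat\mu_2(u)=e^{-\psi_2(u)/n}.$$
These agree on $[-T,T]$ by (3), so Lemma 1 applies with $sT^2=4\log n$. The $n$ increments are independent and identically distributed, and therefore
$$d(P_1,P_2)\le n\,d(\mu_1*\gamma,\ \mu_2*\gamma)\le\frac{1+4\log n}{n}\longrightarrow0 .$$
This proves the theorem. ∎

## References

[1] J. Jacod and M. Reiss, A remark on the rates of convergence for integrated volatility estimation in the presence of jumps, *Ann. Statist.* 42 (2014), 1131–1144. arXiv:1209.4173.

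[2] E. Mariucci and M. Reiß, Wasserstein and total variation distance between marginals of Lévy processes, *Electron. J. Stat.* 12 (2018). arXiv:1710.02715.

[3] K. Papagiannouli, Minimax rates for the covariance estimation of multi-dimensional Lévy processes with high-frequency data, arXiv:1903.06585 (2019).

[4] Y. Liu, Volatility of volatility and leverage under infinite-variation jumps: a square-root law, arXiv:2612.00542 (2026).

[5] G. Pólya, Remarks on characteristic functions, *Proceedings of the Berkeley Symposium on Mathematical Statistics and Probability*, University of California Press (1949), 115–123.

[6] E. Carneiro, F. Littmann and J. D. Vaaler, Gaussian subordination for the Beurling–Selberg extremal problem, *Trans. Amer. Math. Soc.* 365 (2013). arXiv:1008.4969.
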